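\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\mI}{\mathcal I}
\newcommand{\mA}{\mathcal A}
\newcommand{\mO}{\mathcal O}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\omega{\cdot}t}
\newcommand{\ws}{\omega{\cdot}s}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bp}{\mathbf p}
\newcommand{\br}{\mathbf r}
\newcommand{\be}{\mathbf e}
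\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bo}{\mathbf 0}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\lsm}{\left[\begin{smallmatrix}}
\newcommand{\rsm}{\end{smallmatrix}\right]}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Dichotomy and nonoscillation for parametric families]
{Parametric families of nonautonomous linear Hamiltonian systems:
dichotomy and nonoscillation with and without the Legendre condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a family of $2n$-dimensional linear Hamiltonian systems over a
compact flow, whose lower left block is perturbed by $-\alpha\Delta$. Let
$\mI$ be the set of real $\alpha$ for which there is exponential dichotomy
and the Weyl function $M^+$ globally exists. N\'u\~nez and Obaya proved that
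a nonempty $\mI$ is a negative half-line or the whole line if $\Delta>0$, the
Legendre condition holds, and the base has an ergodic measure with full
support. We remove the conditions on the base and on $\Delta$: the set $\mI$
is an interval, its endpoints are given by a variational formula, and the
dichotomy fails at the finite ones. We then drop the Legendre condition,
which for $\Delta>0$ turns out to be necessary for $\mI$ to be unbounded below.
If $\Delta\ge0$ and the base has a dense orbit, then $\mI$ has at most $n$
connected components, and this bound is attained for every $n$. If either of
these two hypotheses is omitted, any open set containing $0$ can occur.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Exponential dichotomy (ED) is the form that hyperbolicity takes for linear
nonautonomous equations. For linear Hamiltonian systems it is often needed
together with the nonoscillation condition (NC), which asks the stable
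Lagrange planes to be the graphs of a matrix-valued function $M^+$. The two
properties together mean that the associated Riccati equation has a bounded
stabilizing solution. According to the Frequency Theorem, they govern the
solvability of linear-quadratic minimization problems on a half-line. This
theorem is due to Yakubovich \cite{yak} for periodic coefficients, and to
Fabbri, Johnson and N\'u\~nez \cite{fjn} and Johnson and N\'u\~nez \cite{jn}
for more general time dependence; see Chapter~7 of Johnson {\em et al.}
\cite{book}. More recently, Fabbri and N\'u\~nez \cite{fn} have studied
partial solvability over minimal flows when NC fails, and Anikushin \cite{ani}
has constructed nonoscillating stable bundles for certain
infinite-dimensional systems.

This paper determines how the two properties depend on a parameter. Let $\W$
be a compact metric space with a continuous flow $(t,\w)\mapsto\wt$. Let
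$H_1,H_2,H_3,\Delta$ be continuous real $n\times n$ matrix-valued functions on
$\W$, the last three of them symmetric. We consider the families
\begin{equation}\label{1.fam}
 \bz'=\left[\begin{array}{cc}H_1(\wt)&H_3(\wt)\\
 H_2(\wt)-\alpha\Delta(\wt)&-H_1^T(\wt)\end{array}\right]\bz\,,\qquad\w\in\W\,,
\end{equation}
and the set
\begin{equation}\label{1.defI}
 \mI:=\{\alpha\in\R\,|\;\eqref{1.fam}^\alpha\text{ has ED and satisfies NC}\}\,.
\end{equation}
The Legendre condition $H_3\ge0$ holds in minimization problems. It fails in
general for differential games and $H^\infty$ control.

The closest earlier result is Theorem 4.2 of N\'u\~nez and Obaya \cite{no},
which builds on \cite{jno} and \cite{book}. It assumes that $0\in\mI$, that
$H_3\ge0$, that $\Delta>0$, and that $\W$ is the support of an ergodic measure.
It concludes that $\mI=(-\infty,\alpha^*)$, that $M^+$ increases with $\alpha$,
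and that ED fails at $\alpha^*$ if this value is finite. It also describes the
supremum $\rho(\alpha)$ of the values of $\ep>0$ for which $H_3$ can be replaced
by $H_3+\ep I_n$. The proof relies on the rotation number and on Herglotz
functions, and the result is extended in \cite{no} to distal flows. Our goal is
to find out what remains when the hypotheses on $\W$, $\Delta$ and $H_3$ are
removed.

We now describe the results, following the order of the paper. Section
\ref{sec2} contains the definitions and the known facts that we use.

In Section \ref{sec3} we keep the Legendre condition, and assume nothing on the
flow or on $\Delta$. Theorem \ref{3.main} shows that a nonempty $\mI$ is an
interval, computes its endpoints, and proves that ED fails at the finite ones.
It also shows that $M^+$ and $1/\rho$ are convex in $\alpha$, and it
characterizes the cases $\alpha^*=\infty$ (for $\Delta\ge0$) and
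$\rho(\alpha)=\infty$. It contains all the conclusions of Theorem 4.2 of
\cite{no}. The proof replaces the rotation number by a coercivity criterion,
which is a version of the Frequency Theorem. The formula for $\alpha^*$ is in
the spirit of the relation between parametrized Riccati equations and norms of
input-output operators studied by Hinrichsen, Ilchmann and Pritchard \cite{hip}.

In Section \ref{sec4} we assume $\Delta\ge0$ and allow $H_3$ to be arbitrary.
One could expect $\mI$ to be still an interval. This is true for $n=1$ and false
for every $n\ge2$. Theorem \ref{4.main} proves that $\mI$ has at most $n$
connected components if $\W$ contains a dense orbit. This covers the hull of any
system with bounded and uniformly continuous coefficients, as well as the
support of any ergodic measure. For $\Delta>0$ and any base, the same theorem
gives a necessary and sufficient condition for $\mI$ to be unbounded below, which
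includes $H_3\ge0$. Theorem \ref{4.sharp} shows that the bound $n$ is optimal,
and that $\mI$ can be any open set containing $0$ if either the dense orbit or
the sign of $\Delta$ is given up.

The argument of Section \ref{sec4} uses two known ideas. One is the
Birman--Schwinger principle. The other is to count eigenvalues by comparing
Lagrange planes at two values of the parameter, as in renormalized oscillation
theory: see Gesztesy and Zinchenko \cite{gz} and Howard and Sukhtayev \cite{hs}.
Parameter-dependent Riccati equations with an indefinite quadratic term are
also studied in $H^\infty$ control; see Hewer \cite{hew} for the autonomous case
and Colonius, Fabbri and Johnson \cite{cfj} for the nonautonomous one. To our
knowledge, the bound on the number of components of $\mI$ is new.

\section{Preliminaries}\label{sec2}

All the vectors and matrices are real. We write $|\cdot|$ for the Euclidean
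norm and for its operator norm, and $\n{\cdot}$ and $\langle\cdot,\cdot\rangle$
for the norm and the inner product of $L^2$. As usual, $W^{1,2}$ is the space
of locally absolutely continuous functions in $L^2$ with derivative in $L^2$.
Such functions tend to $\bo$ at the infinite ends of their domain.
Inequalities between symmetric matrix-valued functions are understood at every
point of $\W$. In differential equations and integrals, a function on $\W$
written without argument is evaluated at $\wt$, and a prime denotes its
derivative along the flow. A point $\w$ is {\em nonwandering\/} if for each
neighborhood $V$ of $\w$ there are arbitrarily large $t$ such that $V{\cdot}t$
meets $V$.

For a continuous square matrix-valued function $A$ on $\W$, let $U_A(t,\w)$ be
the fundamental matrix of $\bx'=A(\wt)\,\bx$ which is the identity at $t=0$. We
say that $A$ is {\em Hurwitz\/} if there are $\eta,\gamma>0$ with
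$|U_A(t,\w)|\le\eta\,e^{-\gamma t}$ for all $t\ge0$ and $\w\in\W$.

Consider the family of linear Hamiltonian systems
\begin{equation}\label{2.ham}
 \bz'=H(\wt)\,\bz\,,\qquad
 H=\left[\begin{array}{cc}H_1&H_3\\H_2&-H_1^T\end{array}\right],\qquad
 \bz=\left[\begin{array}{c}\bx\\\by\end{array}\right].
\end{equation}

\begin{definition}
The family \eqref{2.ham} has {\em exponential dichotomy\/} (ED) if
$\W\times\R^{2n}$ is the Whitney sum of two closed invariant subbundles, with
fibers $l^+(\w)$ and $l^-(\w)$, and there are $\eta,\gamma>0$ such that
$|U_H(\pm t,\w)\,\bz|\le\eta\,e^{-\gamma t}|\bz|$ for $t\ge0$ and
$\bz\in l^\pm(\w)$. If $l^\pm(\w)=\{\lsm\bx\\M^\pm(\w)\bx\rsm\,|\;\bx\in\R^n\}$
for all $\w\in\W$, we say that the {\em Weyl function\/} $M^\pm$ globally exists.
The {\em nonoscillation condition\/} (NC) is the global existence of $M^+$.
\end{definition}

\begin{definition}
The family \eqref{2.ham} is {\em uniformly weakly disconjugate\/} (UWD) if there
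is $t_0\ge0$ such that, for every $\w$, every nonzero solution with
$\bx(0)=\bo$ satisfies $\bx(t)\ne\bo$ for $t>t_0$.
\end{definition}

Let us call a solution of one of the systems \eqref{2.ham} {\em critical\/} if
it is bounded on $\R$, or if it is bounded on $[0,\infty)$ and $\bx(0)=\bo$. The
following properties hold over any compact base. For {\bf p1}--{\bf p3} see
Chapter 1 of \cite{book}, or Remark 2.2 and Theorem 2.4 of \cite{no}.
\begin{itemize}
\item[\bf p1.] The family has ED if and only if none of its systems has a
nonzero solution bounded on $\R$. In this case $l^+(\w)$ is a Lagrange plane,
and it consists of the initial data of the solutions bounded on $[0,\infty)$.
Therefore, ED and NC hold if and only if all the critical solutions are zero.
\item[\bf p2.] If ED and NC hold, then $M^+$ is continuous and symmetric, and it
solves
\begin{equation}\label{2.ric}
 M'=-MH_3M-MH_1-H_1^TM+H_2
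\end{equation}
along the flow. The function $H_1+H_3M^+$ is Hurwitz, since it gives the equation
for the first component of the solutions starting in $l^+(\w)$.
\item[\bf p3.] The simultaneous occurrence of ED and NC persists under uniformly
small Hamiltonian perturbations of $H$, and $M^+$ depends continuously on $H$ in
the uniform norm.
\item[\bf p4.] If ED holds, there is $c>0$ such that, for all $\w\in\W$ and
$\bff\in L^2(\R)$, the equation $\bz'=H\bz+\bff$ has a solution in
$W^{1,2}(\R)$ with $\n{\bz}\le c\n{\bff}$. This follows from the exponential
bound for the Green function and Young's inequality.
\item[\bf p5.] If $H_3>0$ and ED holds, then NC is equivalent to UWD, and in this
case $M^-$ also globally exists: see Theorems 5.17 and 5.58 of \cite{book}.
\end{itemize}

By {\bf p3}, the set $\mI$ of \eqref{1.defI} is open. For $\alpha\in\mI$ we denote
by $M^+(\w,\alpha)$ the Weyl function of \eqref{1.fam}$^\alpha$.

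\begin{remark}\label{2.norm}
Replacing $H_2$ by $H_2-\alpha_0\Delta$ translates $\mI$. Hence any given point of
$\mI$ can be assumed to be $0$. The change $\by\mapsto-\by$ replaces $H_2$, $H_3$
and $\mI$ by $-H_2$, $-H_3$ and $-\mI$.
\end{remark}

\section{Parametric families with the Legendre condition}\label{sec3}

In this section the flow on $\W$ and the symmetric function $\Delta$ are
arbitrary.

\begin{hypothesis}\label{3.hyp}
$H_3\ge0$ and $0\in\mI$.
\end{hypothesis}

Set $B:=H_3^{1/2}$. Let $\mA_\w$ be the space of the pairs
$(\bx,\bu)\in W^{1,2}(\R)\times L^2(\R)$ with $\bx'=H_1\bx+B\bu$. Define
\[
 q_\w(\bx,\bu):=\int_\R\big(|\bu|^2+\bx^TH_2\,\bx\big)\,dt\,,\qquad
 d_\w(\bx):=\int_\R\bx^T\Delta\,\bx\,dt\,.
\]
Under Hypothesis \ref{3.hyp}, Proposition \ref{3.freq} below shows that $q_\w$
dominates a positive multiple of $\n{\bx}^2+\n{\bu}^2$ on $\mA_\w$, uniformly in
$\w$. So the numbers
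\[
 r^\pm:=\max\Big\{0\,,\;\sup_{\w\in\W}\;\sup_{(\bx,\bu)\in\mA_\w-\{0\}}
 \frac{\pm d_\w(\bx)}{q_\w(\bx,\bu)}\Big\}
\]
are finite. We agree that $1/0=\infty$ and $1/\infty=0$. As in \cite{no}, we also
consider the families
\begin{equation}\label{3.eps}
 \bz'=\left[\begin{array}{cc}H_1&H_3+\ep I_n\\
 H_2-\alpha\Delta&-H_1^T\end{array}\right]\bz\,.
\end{equation}

\begin{theorem}\label{3.main}
Suppose that Hypothesis \ref{3.hyp} holds.
\begin{itemize}
\item[\rm(i)] $\mI=(\alpha_*,\alpha^*)$, with $\alpha_*=-1/r^-$ and
$\alpha^*=1/r^+$. The family \eqref{1.fam}$^\alpha$ does not have ED if $\alpha$
is a finite endpoint of $\mI$.
\item[\rm(ii)] If $\Delta\ge0$, then $\alpha_*=-\infty$, and $\alpha^*=\infty$ if
and only if
\begin{equation}\label{3.inv}
 \Delta(\wt)\,U_{H_1}(t,\w)\,H_3(\w)=0\quad\text{for all $\w\in\W$ and $t\ge0$}\,.
\end{equation}
In particular, if $\Delta>0$, then $\mI=\R$ if and only if $H_3\equiv0$.
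\item[\rm(iii)] For each $\w$, the map $\alpha\mapsto M^+(\w,\alpha)$ is convex on
$\mI$. It is nondecreasing if $\Delta\ge0$, and strictly increasing if $\Delta>0$.
\item[\rm(iv)] There is $\rho\colon\mI\to(0,\infty]$ such that, for $\alpha\in\R$
and $\ep>0$, the family \eqref{3.eps}$^\alpha_\ep$ has ED and satisfies NC
(equivalently, has ED and is UWD) if and only if $\alpha\in\mI$ and
$\ep<\rho(\alpha)$. In this case both Weyl functions globally exist. If
$\rho(\alpha)<\infty$, then ED fails for $\ep=\rho(\alpha)$.
\item[\rm(v)] The function $1/\rho$ is convex, and hence $\rho$ is continuous.
Moreover, $\rho(\alpha)=\infty$ if and only if $H_2-\alpha\Delta\ge0$. If
$\Delta\ge0$, then $\rho$ is nonincreasing; and if $\Delta>0$, then it is strictly
decreasing on the set where it is finite.
\end{itemize}
\end{theorem}

\subsection{An auxiliary result}
In this subsection $B$ is any continuous $n\times m$ matrix-valued function with
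$H_3=BB^T$, and $\mA_\w$ and $q_\w$ are defined from it as above. We say that $q$
is {\em nonnegative\/} if $q_\w\ge0$ on $\mA_\w$ for all $\w$. We say that it is
{\em coercive\/} if there is $\delta>0$ with
$q_\w(\bx,\bu)\ge\delta\,(\n{\bx}^2+\n{\bu}^2)$ on $\mA_\w$ for all $\w$.

The pair $(H_1,B)$ is {\em stabilizable\/} if $A:=H_1+BF$ is Hurwitz for some
continuous $F$. By {\bf p2}, ED and NC imply stabilizability, with $F=B^TM^+$. If
$A$ is Hurwitz, the formulas
\begin{equation}\label{3.par}
 \bx(t)=\int_{-\infty}^tU_A(t-s,\ws)\,B(\ws)\,\bv(s)\,ds\,,\qquad\bu=F\bx+\bv
\end{equation}
define a bounded linear bijection $\bv\mapsto(\bx,\bu)$ from $L^2(\R)$ onto
$\mA_\w$.

The next result is a form of the Frequency Theorem; compare \cite{yak,fjn,jn} and
Chapter 7 of \cite{book}. We prove it because we need it on the whole line, over
an arbitrary base, and including condition (b).

\begin{proposition}\label{3.freq}
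If $(H_1,B)$ is stabilizable, the following assertions are equivalent.
\begin{itemize}
\item[\rm(a)] The family \eqref{2.ham} has ED and satisfies NC.
\item[\rm(b)] The family \eqref{2.ham} has ED and $q$ is nonnegative.
\item[\rm(c)] $q$ is coercive.
\end{itemize}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b). If $\bx'=H_1\bx+B\bu$, equation \eqref{2.ric} gives
\begin{equation}\label{3.sq}
 |\bu|^2+\bx^TH_2\,\bx=(\bx^TM^+\bx)'+|\bu-B^TM^+\bx|^2\,.
\end{equation}
Integration over $\R$ shows that $q$ is nonnegative.

(b)$\Rightarrow$(c). Take $(\bx,\bu)\in\mA_\w$ and set $N:=\n{\bx}^2+\n{\bu}^2$. By
{\bf p4} there are $\bxi,\bet\in W^{1,2}(\R)$ with
\[
 \bxi'=H_1\bxi+H_3\bet+B\bu\,,\qquad\bet'=H_2\,\bxi-H_1^T\bet-\bx\,.
\]
If $\bw:=B^T\bet+\bu$, then $(\bxi,\bw)\in\mA_\w$ and $q_\w(\bxi,\bw)\le cN$, where
$c>0$ is independent of $\w$ and of $(\bx,\bu)$. The bilinear form associated with
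$q_\w$ takes on these two pairs the value
\[
 \int_\R\big(\bw^T\bu+\bx^TH_2\,\bxi\big)\,dt
 =\int_\R\big(|\bu|^2+|\bx|^2+(\bx^T\bet)'\big)\,dt=N\,.
\]
The Cauchy--Schwarz inequality for the nonnegative form $q_\w$ yields
$N^2\le cN\,q_\w(\bx,\bu)$, which proves (c).

(c)$\Rightarrow$(a). By {\bf p1}, it suffices to show that any critical solution
$\lsm\bx\\\by\rsm$ is zero. Set $\bu:=B^T\by$, so that $\bx'=H_1\bx+B\bu$ and
\begin{equation}\label{3.xy}
 (\bx^T\by)'=|\bu|^2+\bx^TH_2\,\bx\,.
\end{equation}
If the solution is only known to be bounded on $[0,\infty)$, with $\bx(0)=\bo$, we
redefine $\bx$ and $\bu$ as $\bo$ for $t<0$. In both cases $(\bx,\bu)$ is a bounded
solution of the control system on $\R$, and by \eqref{3.xy} the integrals
$\int_{-T}^T(|\bu|^2+\bx^TH_2\,\bx)\,dt$ are bounded in $T$.

Let $(\bx_T,\bu_T)\in\mA_\w$ be given by \eqref{3.par}, with $\bv=\bu-F\bx$ on
$[-T,T]$ and $\bv=\bo$ elsewhere. This pair vanishes for $t<-T$. The function
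$\bx-\bx_T$ on $[-T,T]$ and the function $\bx_T$ on $[T,\infty)$ solve the
homogeneous system with matrix $A$. Hence there are $c,\gamma>0$ independent of
$T$ with
\[
\begin{split}
 |\bx-\bx_T|+|\bu-\bu_T|&\le c\,e^{-\gamma(t+T)}\quad\text{on }[-T,T]\,,\\
 |\bx_T|+|\bu_T|&\le c\,e^{-\gamma(t-T)}\quad\text{on }(T,\infty)\,.
\end{split}
\]
Consequently, $q_\w(\bx_T,\bu_T)$ is bounded in $T$. By coercivity, so is
$\n{\bx_T}^2+\n{\bu_T}^2$, and then so is $\int_{-T}^T(|\bx|^2+|\bu|^2)\,dt$. Thus
$(\bx,\bu)\in\mA_\w$, and in particular $\bx(t)\to\bo$ as $t\to\pm\infty$. Now
\eqref{3.xy} gives $q_\w(\bx,\bu)=0$, so that $\bx$ and $\bu$ vanish.

On $[0,\infty)$ we therefore have $B^T\by=\bo$ and $\by'=-H_1^T\by=-A^T\by$. Hence
$\by(0)=U_A^T(t,\w)\,\by(t)$, which tends to $\bo$ as $t\to\infty$. The solution is
zero.
\end{proof}

\subsection{Proof of Theorem \ref{3.main}}
We return to $B=H_3^{1/2}$. The pair $(H_1,B)$ is stabilizable because $0\in\mI$,
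and this property does not involve $\alpha$. We fix a stabilizing $F$. The form
corresponding to \eqref{1.fam}$^\alpha$ is $q^\alpha_\w:=q_\w-\alpha\,d_\w$.

(i) By Proposition \ref{3.freq}, $q_\w$ is equivalent to $\n{\bx}^2+\n{\bu}^2$ on
$\mA_\w$, uniformly in $\w$. Hence $q^\alpha$ is coercive if and only if the
supremum of $\alpha\,d_\w/q_\w$ is less than $1$; that is, if and only if
$\alpha_*<\alpha<\alpha^*$. At a finite endpoint the supremum is $1$, so that
$q^\alpha$ is nonnegative and not coercive. Both assertions follow from
Proposition \ref{3.freq}.

(ii) If $\Delta\ge0$, then $r^-=0$. In addition, $r^+=0$ if and only if
$\Delta\bx\equiv\bo$ for all $\w$ and all $(\bx,\bu)\in\mA_\w$. Suppose that this
holds, and take $T>0$ and $\bu\in L^2(0,T)$. The solution of $\bx'=H_1\bx+B\bu$
with $\bx(0)=\bo$ extends to an element of $\mA_\w$: use zero for $t<0$ and the
feedback $\bu=F\bx$ for $t>T$. Therefore
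\[
 \Delta(\w{\cdot}T)\int_0^TU_{H_1}(T-s,\ws)\,B(\ws)\,\bu(s)\,ds=\bo\,.
\]
Since $\bu$ is arbitrary, $\Delta(\w{\cdot}T)\,U_{H_1}(T,\w)\,B(\w)=0$. This gives
\eqref{3.inv}, because $B$ and $H_3$ have the same range.

Conversely, \eqref{3.inv} and the variation of constants formula give
$\Delta\bx\equiv\bo$ for the pairs which vanish near $-\infty$. These pairs are
dense in $\mA_\w$, by \eqref{3.par}. The last assertion follows by taking $t=0$ in
\eqref{3.inv}.

(iii) Let $\alpha\in\mI$ and $\bx_0\in\R^n$. Integrating \eqref{3.sq} over
$[0,\infty)$, we obtain
\[
 \bx_0^TM^+(\w,\alpha)\,\bx_0=\max\int_0^\infty
 \big(\alpha\,\bx^T\Delta\,\bx-|\bu|^2-\bx^TH_2\,\bx\big)\,dt\,.
\]
The maximum is taken over the square integrable solutions of $\bx'=H_1\bx+B\bu$
with $\bx(0)=\bx_0$, and it is attained for $\bu=B^TM^+\bx$. It is a maximum of
affine functions of $\alpha$. Their slopes are nonnegative if $\Delta\ge0$, and
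positive if $\Delta>0$ and $\bx_0\ne\bo$. This proves (iii).

(iv) We have $H_3+\ep I_n=B_\ep B_\ep^T$ for $B_\ep:=[\,B\;\;\sqrt\ep\,I_n\,]$, and
$(H_1,B_\ep)$ is stabilized by $\lsm F\\0\rsm$. The second component of the control
is determined by the state and the first component. So the space of pairs for
$B_\ep$ can be identified with the whole of $W^{1,2}(\R)\times L^2(\R)$, and the
form of \eqref{3.eps}$^\alpha_\ep$ becomes
\[
 Q_\w^{\alpha,k}:=q^\alpha_\w+k\,e_\w\,,\qquad\text{where }\;k=1/\ep\;\text{ and }\;
 e_\w(\bx,\bu):=\n{\bx'-H_1\bx-B\bu}^2.
\]
Its coercivity means that $Q_\w^{\alpha,k}\ge\delta\,(\n{\bx}^2+\n{\bu}^2+e_\w)$ for
some $\delta>0$ independent of $\w$. Restricting this inequality to the pairs with
$e_\w=0$, we see that it implies $\alpha\in\mI$.

For $\alpha\in\mI$ define
\begin{equation}\label{3.kappa}
 \kappa(\alpha):=\max\Big\{0\,,\;\sup_{\w\in\W}\;\sup_{e_\w(\bx,\bu)>0}
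 \frac{\alpha\,d_\w(\bx)-q_\w(\bx,\bu)}{e_\w(\bx,\bu)}\Big\}\,.
\end{equation}
Since $q_\w^\alpha\ge0$ when $e_\w=0$, the form $Q^{\alpha,k}$ with $k\ge0$ is
nonnegative if and only if $k\ge\kappa(\alpha)$. By {\bf p3} and Proposition
\ref{3.freq}, $Q^{\alpha,k_0}$ is coercive for all large $k_0$, so that
$\kappa(\alpha)<\infty$.

If $k>\kappa(\alpha)$, then $Q^{\alpha,k}$ is a proper convex combination of the
nonnegative form $Q^{\alpha,\kappa(\alpha)}$ and a coercive one, and hence it is
coercive. Conversely, if $Q^{\alpha,k}$ is coercive with $k>0$, then it remains
nonnegative when $k$ is slightly decreased, so that $k>\kappa(\alpha)$. Proposition
\ref{3.freq} and {\bf p5} now give all the assertions of (iv) for
$\rho:=1/\kappa$.

(v) By \eqref{3.kappa}, $\kappa$ is a finite supremum of affine functions on an open
interval. Thus it is convex and continuous, and it is nondecreasing if
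$\Delta\ge0$. We have $\kappa(\alpha)=0$ if and only if $q^\alpha_\w\ge0$ on
$W^{1,2}(\R)\times L^2(\R)$ for all $\w$. Taking $\bu=\bo$ and $\bx$ supported near
$t=0$, we see that this is equivalent to $H_2-\alpha\Delta\ge0$.

Finally, let $\Delta>0$, and take $\alpha_1<\alpha_2$ in $\mI$ with
$\kappa(\alpha_1)>0$. There is $\alpha_0<\alpha_1$ with $\kappa(\alpha_0)=0$. By
convexity, $\kappa(\alpha_1)\le\theta\,\kappa(\alpha_2)$ for some $\theta\in(0,1)$, and
so $\kappa(\alpha_1)<\kappa(\alpha_2)$.\qed

\begin{remark}
On a general base the rotation number does not detect $\alpha^*$. Consider the hull
of $x''=(1-\frac12\cosh^{-2}(t/2)-\alpha)\,x$. Its only invariant measure is
concentrated on the equation $x''=(1-\alpha)\,x$, so that the rotation number
vanishes for all $\alpha\le1$. However, $1/\cosh(t/2)$ is a bounded solution for
$\alpha=3/4$.
\end{remark}

\section{Parametric families without the Legendre condition}\label{sec4}

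From now on $H_3$ is an arbitrary continuous symmetric matrix-valued function.

\begin{theorem}\label{4.main}
Suppose that $\Delta\ge0$.
\begin{itemize}
\item[\rm(i)] The derivative $\partial_\alpha M^+(\w,\alpha)$ exists for
$\alpha\in\mI$. It is positive semidefinite, and positive definite if $\Delta>0$.
\item[\rm(ii)] If $\W$ contains a dense orbit, or if $n=1$, then $\mI$ has at most
$n$ connected components.
\item[\rm(iii)] If $\Delta>0$, the following assertions are equivalent.
\begin{itemize}
\item[\rm(a)] $\mI$ is unbounded below.
\item[\rm(b)] $\mI=(-\infty,\alpha^*)$ for some $\alpha^*\in(-\infty,\infty]$.
\item[\rm(c)] $H_3\ge0$ and, for every $\w$, the only bounded solution of
$\by'=-H_1^T\by$ on $[0,\infty)$ satisfying $H_3\,\by=\bo$ there is the zero one.
\end{itemize}
\item[\rm(iv)] If $\Delta>0$ and all the points of $\W$ are nonwandering, then
\eqref{1.fam}$^\alpha$ has ED for every $\alpha$ in the convex hull of $\mI$.
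\end{itemize}
\end{theorem}

If $\W$ is the support of an ergodic measure, the conditions on the base in (ii) and
(iv) hold, by the theorems of Birkhoff and Poincar\'e. The second result shows that
(ii) is optimal.

\begin{theorem}\label{4.sharp}
\begin{itemize}
\item[\rm(i)] For every $n\ge1$ there are constant matrices $H_1,H_2,H_3$ and
$\Delta>0$ for which $\mI$ has exactly $n$ connected components.
\item[\rm(ii)] Let $n=2$, and let $\mO\subseteq\R$ be any open set containing $0$.
There is a family with $\Delta\ge0$ and $\mI=\mO$. There is also a family over a
single periodic orbit, with no sign condition on $\Delta$, for which $\mI=\mO$. In
both cases ED holds for all $\alpha\in\R$.
\end{itemize}
\end{theorem}

\subsection{Auxiliary results}
Throughout this subsection we assume that $\Delta\ge0$ and $0\in\mI$. We write
$S:=\Delta^{1/2}$ and $A:=H_1+H_3M^+(\cdot,0)$, which is Hurwitz. By \eqref{2.ric},
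the change of variables $\bp=\by-M^+(\cdot,0)\,\bx$ takes \eqref{1.fam}$^\alpha$ to
the Hamiltonian family
\begin{equation}\label{4.red}
 \bx'=A\,\bx+H_3\,\bp\,,\qquad\bp'=-\alpha\Delta\,\bx-A^T\bp\,.
\end{equation}
It preserves ED and NC. For $\alpha\in\mI$, the Weyl function of \eqref{4.red} is
$D:=M^+(\cdot,\alpha)-M^+(\cdot,0)$. By {\bf p2}, $A_\alpha:=A+H_3D$ is Hurwitz and
\begin{equation}\label{4.D}
 D'=-DH_3D-DA-A^TD-\alpha\Delta=-A^TD-DA_\alpha-\alpha\Delta\,.
\end{equation}

We work in the Hilbert space $L:=L^2([0,\infty),\R^n)$. For $\bff\in L$, let
$G_\w\bff$ be the solution of $\bx'=A\,\bx+\bff$ with $\bx(0)=\bo$. Since $A$ is
Hurwitz, the operators $G_\w$ are bounded on $L$, uniformly in $\w$. The adjoint is
\[
 (G_\w^*\bff)(t)=\int_t^\infty U_A^T(s-t,\wt)\,\bff(s)\,ds\,,
\]
which is the unique solution in $L$ of $-\bp'=A^T\bp+\bff$. We define the
self-adjoint operators
\[
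 K_\w:=S\,G_\w H_3\,G_\w^*\,S\,,
\]
where $S$ and $H_3$ act by multiplication by $S(\wt)$ and $H_3(\wt)$.

\begin{lemma}\label{4.BS}
\begin{itemize}
\item[\rm(i)] The map $\w\mapsto K_\w$ is strongly continuous, and for each $\w$ the
map $s\mapsto K_{\ws}$ is continuous in norm.
\item[\rm(ii)] $\alpha\in\mI$ if and only if there is $c>0$ such that
$\n{(I-\alpha K_\w)\,\bff}\ge c\n{\bff}$ for all $\w\in\W$ and $\bff\in L$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For a continuous matrix-valued function $C$ on $\W$, let $C_\w$ be the operator
of multiplication by $C(\wt)$. It is strongly continuous in $\w$, by dominated
convergence. It is continuous in norm along orbits, since
$\sup_\w|C(\ws)-C(\w)|\to0$ as $s\to0$. The identities
\[
 G_{\w'}-G_\w=G_{\w'}(A_{\w'}-A_\w)\,G_\w\,,\qquad
 G^*_{\w'}-G^*_\w=G^*_{\w'}(A^T_{\w'}-A^T_\w)\,G^*_\w
\]
transfer both properties to $G_\w$ and $G_\w^*$, and hence to $K_\w$.

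(ii) Suppose that $\alpha\in\mI$, and let $\widetilde G_\w$ be defined as $G_\w$, with
$A_\alpha$ in place of $A$. Given $\bff\in L$, set
\[
 \br:=\widetilde G_\w^*S\bff\,,\qquad\bx:=\widetilde G_\w H_3\br\,,\qquad
 \bp:=D\bx+\br\,,\qquad\bg:=\bff+\alpha S\bx\,.
\]
Then $\bx'=A\,\bx+H_3\,\bp$, and \eqref{4.D} gives $-\bp'=A^T\bp+S\bg$. Therefore
$S\bx=K_\w\bg$; that is, $(I-\alpha K_\w)\,\bg=\bff$. So the self-adjoint operator
$I-\alpha K_\w$ is onto, and hence invertible. The formulas for $\bg$ bound its
inverse uniformly in $\w$.

Conversely, assume the lower bound. Let $\bx,\bp\in W^{1,2}([0,\infty))$ satisfy
$\bx(0)=\bo$ and
\[
 \bx'=A\,\bx+H_3\,\bp+\bff_1\,,\qquad-\bp'=A^T\bp+\alpha\Delta\,\bx+\bff_2\,.
\]
Then $\bp=G_\w^*(\alpha\Delta\bx+\bff_2)$ and $\bx=G_\w(H_3\,\bp+\bff_1)$, so that
\[
 (I-\alpha K_\w)\,S\bx=S\,G_\w(H_3\,G_\w^*\bff_2+\bff_1)\,.
\]
This bounds first $S\bx$, then $\bp$, and then $\bx$. We obtain
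\begin{equation}\label{4.apriori}
 \n{\bx}+\n{\bp}\le c_1\,(\n{\bff_1}+\n{\bff_2})
\end{equation}
with $c_1$ independent of $\w$.

Now let $\bz$ be a solution of \eqref{4.red} for the point $\w$ which is bounded on
$\R$, and set $\chi_T(t):=\max(0,1-|t|/T)$. We apply \eqref{4.apriori} at the point
$\w{\cdot}(-T)$ to $t\mapsto(\chi_T\bz)(t-T)$. This gives, with norms in $L^2(\R)$,
$\n{\chi_T\bz}\le2c_1\n{\chi_T'\bz}=O(T^{-1/2})$. Letting $T\to\infty$ we get
$\bz\equiv\bo$, and ED follows from {\bf p1}. Finally, a solution which is bounded on
$[0,\infty)$ now decays exponentially. If in addition $\bx(0)=\bo$, it vanishes by
\eqref{4.apriori}. Hence NC holds.
\end{proof}

\begin{lemma}\label{4.cross}
Suppose that $\Delta>0$ and $0<\alpha\in\mI$. Let $\nu(\w)$ be the number of negative
eigenvalues of $D(\w)$, counted with multiplicity.
\begin{itemize}
\item[\rm(i)] The function $t\mapsto\nu(\wt)$ is nondecreasing. The matrix $D(\wt)$
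is singular for at most $n$ values of $t$, and $\nu(\wt)$ has a positive jump at each
of them.
\item[\rm(ii)] $\nu(\w)\le n-1$ for all $\w\in\W$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $D(\wt)$ is singular at $t=t_0$. By \eqref{4.D}, its derivative at
$t_0$, restricted as a quadratic form to the kernel, agrees with $-\alpha\Delta$. So
this restriction $P$ is negative definite. Write $D(\wt)$ in blocks with respect to
that kernel and its orthogonal complement. For $t$ near $t_0$ the second diagonal
block is nonsingular and has constant inertia, and its Schur complement is
$(t-t_0)\,P+o(|t-t_0|)$. Thus $t_0$ is an isolated singular time. Moreover, $\nu(\wt)$
equals $\nu(\w{\cdot}t_0)$ just before $t_0$, and it exceeds this value by the
dimension of the kernel just after $t_0$. Since $\nu(\wt)$ is locally constant at the
other times, (i) follows.

(ii) If $\nu(\w)=n$, then $D(\wt)<0$ for all $t\ge0$, by (i). Hence
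$\tr(D^{-1}\Delta)<0$, and \eqref{4.D} yields
\[
 (\log|\det D|)'=-\tr A-\tr A_\alpha-\alpha\tr(D^{-1}\Delta)\ge-\tr A-\tr A_\alpha\,.
\]
By Liouville's formula,
\[
 |\det D(\wt)|\ge\frac{|\det D(\w)|}{\det U_A(t,\w)\,\det U_{A_\alpha}(t,\w)}\,.
\]
The right-hand side tends to $\infty$, because $A$ and $A_\alpha$ are Hurwitz. This is
impossible, since $D$ is bounded.
\end{proof}

For $\alpha\ge0$, let $\mu(\w,\alpha)$ be the supremum of the dimensions of the
subspaces of $L$ on which $I-\alpha K_\w$ is negative definite. It is the rank of the
spectral projection of $K_\w$ for $(1/\alpha,\infty)$. In particular it is
nondecreasing in $\alpha$, and $\mu(\w,0)=0$. The next estimate is the key point of
this section.

\begin{proposition}\label{4.index}
If $0<\alpha\in\mI$ and $\w\in\W$, then $\mu(\ws,\alpha)$ is independent of $s\in\R$,
and $\mu(\w,\alpha)\le n-1$.
\end{proposition}

\begin{proof}
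By Lemma \ref{4.BS}, $s\mapsto I-\alpha K_{\ws}$ is a norm continuous path of
invertible self-adjoint operators. Their negative spectral projections are then norm
continuous, and hence they have constant rank.

To prove the bound, suppose first that $\Delta>0$. By the first assertion and Lemma
\ref{4.cross}(i), we may move $\w$ along its orbit and assume that $D(\wt)$ is
nonsingular for all $t\ge0$. By \eqref{4.D}, $N:=D^{-1}$ satisfies
\[
 N'=H_3+AN+NA^T+\alpha N\Delta N\,.
\]
Let $\bff\in L$ have compact support. Then so has $\bp:=G_\w^*S\bff$, and
$\bp'=-A^T\bp-S\bff$. Therefore
\[
 \alpha\,(\bp^TN\bp)'=\alpha\,\bp^TH_3\,\bp+|\alpha SN\bp-\bff|^2-|\bff|^2\,.
\]
Since $\langle K_\w\bff,\bff\rangle=\int_0^\infty\bp^TH_3\,\bp\,dt$, integration gives
\begin{equation}\label{4.id}
 \langle(I-\alpha K_\w)\,\bff,\bff\rangle
 =\alpha\,\bp(0)^TN(\w)\,\bp(0)+\int_0^\infty|\alpha SN\bp-\bff|^2\,dt\,.
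\end{equation}
Suppose that $I-\alpha K_\w$ is negative definite on a subspace of dimension $n$.
Approximating a basis, we may assume that the elements of this subspace have compact
support. By \eqref{4.id}, $\bp(0)^TN(\w)\,\bp(0)<0$ for each nonzero $\bff$ in it.
Hence the linear map $\bff\mapsto\bp(0)$ is a bijection onto $\R^n$, and $N(\w)<0$.
This contradicts Lemma \ref{4.cross}(ii).

For $\Delta\ge0$, replace $\Delta$ by $\Delta+\delta I_n$. This does not change the
family for the parameter $0$, and by {\bf p3} the point $\alpha$ belongs to the new
set $\mI$ if $\delta>0$ is small. The new operators converge in norm to $K_\w$ as
$\delta\to0^+$. Negative definiteness on a subspace of dimension $n$ would thus
persist for small $\delta$, contradicting the case already proved.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{4.main}]
We use Remark \ref{2.norm} to place the origin at a convenient point of $\mI$.

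(i) It suffices to work at $0\in\mI$. By \eqref{4.D},
$(U_A^TD\,U_{A_\alpha})'=-\alpha\,U_A^T\Delta\,U_{A_\alpha}$ for $\alpha\in\mI$. Hence
\[
 D(\w)=\alpha\int_0^\infty U_A^T(t,\w)\,\Delta(\wt)\,U_{A_\alpha}(t,\w)\,dt\,.
\]
By {\bf p3}, $A_\alpha\to A$ uniformly as $\alpha\to0$. By Gronwall's inequality, the
matrices $U_{A_\alpha}$ admit a common exponentially decaying bound for small
$|\alpha|$. Thus $\partial_\alpha M^+(\w,0)=\int_0^\infty U_A^T\Delta\,U_A\,dt$, which
proves (i).

(ii) Let $\w_0$ have a dense orbit, and let $0=\alpha_1<\cdots<\alpha_k$ belong to
different components of $\mI$. We claim that
$\mu(\w_0,\alpha_j)<\mu(\w_0,\alpha_{j+1})$ for $j<k$. Together with Proposition
\ref{4.index}, this gives $k-1\le\mu(\w_0,\alpha_k)\le n-1$.

If the claim fails for some $j$, then Proposition \ref{4.index} shows that
$\mu(\w,\alpha_j)$ and $\mu(\w,\alpha_{j+1})$ are finite and equal for every $\w$ in
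the orbit of $\w_0$. For these $\w$, the operator $K_\w$ has no spectrum in
$(1/\alpha_{j+1},1/\alpha_j)$. So for each $\alpha\in(\alpha_j,\alpha_{j+1})$ there is
$c>0$ such that $\n{(I-\alpha K_\w)\,\bff}\ge c\n{\bff}$ for all $\bff\in L$ and all
$\w$ in that orbit. By Lemma \ref{4.BS}(i) this inequality extends to all $\w\in\W$,
and by Lemma \ref{4.BS}(ii), $\alpha\in\mI$. Hence $\alpha_j$ and $\alpha_{j+1}$ lie in
the same component, a contradiction.

If $n=1$ and $0<\alpha_2\in\mI$, then $\mu(\w,\alpha_2)=0$ for all $\w\in\W$. The same
argument gives $[0,\alpha_2]\subset\mI$, with no need of a dense orbit.

(iii) Clearly (b) implies (a). Assume (a). A function $\by$ as in (c) provides a
critical solution $\lsm\bo\\\by\rsm$ of \eqref{1.fam}$^\alpha$ for every $\alpha$. It
vanishes, since $\mI$ is nonempty. It remains to prove that $H_3\ge0$. By Remark
\ref{2.norm}, it suffices to show that $\mI$ is bounded above whenever $0\in\mI$ and
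$\bv^TH_3(\w)\,\bv>0$ for some $\w$ and $\bv$.

Choose $\tau>0$ with $\bv^TH_3(\wt)\,\bv>0$ on $[0,\tau]$. Let $\phi$ vary in an
$n$-dimensional space of smooth scalar functions supported in $(0,\tau)$. Set
$\bp:=\phi\,\bv$ and $\bff:=-S^{-1}(\bp'+A^T\bp)$. Then $G_\w^*S\bff=\bp$, and
$\langle K_\w\bff,\bff\rangle=\int_0^\tau\bp^TH_3\,\bp\,dt>0$ if $\phi\not\equiv0$. So
$K_\w$ is positive definite on a subspace of dimension $n$, and $\mu(\w,\alpha)\ge n$
for all large $\alpha$. By Proposition \ref{4.index}, these values of $\alpha$ are not
in $\mI$. This proves (c).

Now assume (c), and take $\alpha$ and $\delta>0$ with $H_2-\alpha\Delta\ge\delta I_n$.
A critical solution of \eqref{1.fam}$^\alpha$ satisfies
\[
 (\bx^T\by)'=\by^TH_3\,\by+\bx^T(H_2-\alpha\Delta)\,\bx\ge\delta\,|\bx|^2\,.
\]
Hence $\bx$ is square integrable on the interval, $\R$ or $[0,\infty)$, on which the
solution is assumed to be bounded. Since $\bx'$ is bounded there, $\bx$ tends to $\bo$
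at the infinite ends. So $\bx^T\by$ tends to $0$ at both ends of the interval, and
$\bx$ vanishes on it. Then $\by'=-H_1^T\by$ and $H_3\,\by=\bo$ on $[0,\infty)$, and (c)
shows that the solution is zero. By {\bf p1}, $\alpha\in\mI$. Theorem
\ref{3.main}(i)\&(ii) now give (b).

(iv) Let $0$ and $\alpha>0$ belong to $\mI$. We first check that $D$ is nonsingular on
$\W$. Suppose that $D(\w)$ is singular. By Lemma \ref{4.cross}(i) there is $\tau>0$ such
that $D$ is nonsingular at $\w{\cdot}\tau$ and $\w{\cdot}(-\tau)$, with
$\nu(\w{\cdot}(-\tau))<\nu(\w{\cdot}\tau)$. The functions
$\w'\mapsto\nu(\w'{\cdot}(\pm\tau))$ are then constant on a neighborhood $V$ of $\w$.
Take $\w'\in V$ and $T>2\tau$ with $\w'{\cdot}T\in V$. We get
$\nu(\w'{\cdot}(T-\tau))<\nu(\w'{\cdot}\tau)$, which contradicts Lemma \ref{4.cross}(i).

For $\beta>0$, the change $\bxi=\bp$, $\bet=-\beta\bx$ takes \eqref{4.red}$^\beta$ to
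\[
 \bxi'=-A^T\bxi+\Delta\,\bet\,,\qquad\bet'=-\beta H_3\,\bxi+A\,\bet\,.
\]
This Hamiltonian family satisfies the Legendre condition. For $\beta=\alpha$ it has ED
and satisfies NC, with Weyl function $-\alpha D^{-1}$. So $(-A^T,S)$ is stabilizable,
and Proposition \ref{3.freq} applies. The corresponding form is
$\int_\R(|\bu|^2-\beta\,\bxi^TH_3\,\bxi)\,dt$. It is coercive for $\beta=\alpha$ and
nonnegative for $\beta=0$. Hence it is coercive for all $\beta\in(0,\alpha]$, and ED
holds for these values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4.sharp}]
All the examples come from one construction. Let $A$ be a constant Hurwitz matrix. Let
$X$ and $Y$ be symmetric matrix-valued functions on $\W$ which are continuous together
with their derivatives along the flow. Define
\[
 H_1:=A\,,\quad H_2:=0\,,\quad H_3:=X'-AX-XA^T\,,\quad\Delta:=-Y'-A^TY-YA\,,
\]
and suppose that $X\Delta=0$, so that also $\Delta X=0$. In the variables
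$\bxi:=\bx-X\by$ and $\bet:=\by-\alpha Y\bxi$, the family \eqref{1.fam}$^\alpha$ becomes
$\bxi'=A\,\bxi$, $\bet'=-A^T\bet$. So it has ED for every $\alpha$, and $l^+(\w)$
consists of the vectors with $\bx=(I_n+\alpha XY)\,\bxi$ and $\by=\alpha Y\bxi$.
Therefore
\begin{equation}\label{4.ex}
\begin{split}
 &\mI=\{\alpha\in\R\,|\;\det(I_n+\alpha X(\w)Y(\w))\ne0\text{ for all }\w\in\W\}\,,\\
 &M^+(\cdot,\alpha)=\alpha Y(I_n+\alpha XY)^{-1}\,.
\end{split}
\end{equation}

(i) Let $\W$ be a point. Let $A$ have entries $a_{11}=-1/2$ and
$a_{j,j+1}=1=-a_{j+1,j}$ for $j<n$, the remaining ones being zero. Then
$A+A^T=-\be_1\be_1^T$, where $\be_1$ is the first coordinate vector. The first
component of a complex eigenvector of $A$ cannot vanish, because $A$ is tridiagonal
with nonzero superdiagonal. It follows that all the eigenvalues have negative real
part. Take
\[
 Y:=I_n\,,\qquad X:=-\diag\big(0,1,\tfrac12,\ldots,\tfrac1{n-1}\big)\,.
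\]
Then $\Delta=\be_1\be_1^T$ and $X\Delta=0$. By \eqref{4.ex},
$\mI=\R-\{1,\ldots,n-1\}$. For $1\le j\le n-1$, the $(j+1)$-th diagonal entry of $M^+$ is
$j\alpha/(j-\alpha)$. It is positive at $j-\frac12$ and negative at $j+\frac12$.

Now replace $\Delta$ by $\Delta+\delta I_n$, keeping $H_1,H_2$ and $H_3$. By {\bf p3}, if
$\delta>0$ is small, the points $\frac12,\frac32,\ldots,n-\frac12$ remain in $\mI$ and the
previous signs are preserved. By Theorem \ref{4.main}(i), no two consecutive points
belong to the same component. So there are at least $n$ components, and exactly $n$ by
Theorem \ref{4.main}(ii).

(ii) The set $E:=\{0\}\cup\{-1/\alpha\,|\;\alpha\in\R-\mO\}$ is compact. For the first
family, let $\W:=E$ with the trivial flow. Take $A$ and $Y$ as in (i) with $n=2$, and
$X(\w):=\diag(0,\w)$. Then $\Delta=\be_1\be_1^T\ge0$, $X\Delta=0$, and the determinant in
\eqref{4.ex} is $1+\alpha\w$. Hence $\mI=\mO$.

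For the second family, let $\W:=\R/2\mathbb Z$ with the translation flow, and
$A:=-I_2$. Choose a smooth positive $2$-periodic function $w$ with $w(t)=e^{2t}$ on
$[0,1]$. Choose also a smooth $2$-periodic function $a$ which vanishes on $[1,2]$ and
whose range contains $E$. Finally, let $\phi\colon\R\to\R$ be a smooth function whose
set of zeros is $E$, and set $b:=\phi\circ a$, which vanishes on $[1,2]$ because
$0\in E$. Define
\[
 Y:=w\left[\begin{array}{cr}1&0\\0&-1\end{array}\right],\qquad
 X:=\frac1w\left[\begin{array}{cr}a&b\\b&-a\end{array}\right].
\]
Then $\Delta=(2w-w')\diag(1,-1)$ vanishes on $[0,1]$ and $X$ vanishes on $[1,2]$, so that
$X\Delta=0$. The determinant in \eqref{4.ex} is $(1+\alpha a)^2+\alpha^2b^2$. It vanishes
at some point of $\W$ if and only if $\alpha\ne0$ and $-1/\alpha\in E$. Hence $\mI=\mO$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ani} M. Anikushin, Inertial manifolds via spatial averaging: a
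control-theoretic perspective, arXiv:2503.11161 (2025).

\bibitem{cfj} F. Colonius, R. Fabbri, R. Johnson, On non-autonomous $H^\infty$ control
with infinite horizon, {\em J. Differential Equations\/} {\bf 220} (2006), 46--67.

\bibitem{fjn} R. Fabbri, R. Johnson, C. N\'u\~nez, On the Yakubovich Frequency Theorem
for linear non-autonomous control processes, {\em Discrete Contin. Dyn. Syst.\/}
{\bf 9} (2003), 677--704.

\bibitem{fn} R. Fabbri, C. N\'u\~nez, On the solvability of the Yakubovich
linear-quadratic infinite horizon minimization problem, {\em Ann. Mat. Pura Appl.\/}
{\bf 199} (2020), 1713--1735.

\bibitem{gz} F. Gesztesy, M. Zinchenko, Renormalized oscillation theory for Hamiltonian
systems, {\em Adv. Math.\/} {\bf 311} (2017), 569--597.

\bibitem{hew} G. Hewer, Existence theorems for positive semidefinite and sign indefinite
stabilizing solutions of $H_\infty$ Riccati equations, {\em SIAM J. Control Optim.\/}
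{\bf 31} (1993), 16--29.

\bibitem{hip} D. Hinrichsen, A. Ilchmann, A.J. Pritchard, Robustness of stability of
time-varying linear systems, {\em J. Differential Equations\/} {\bf 82} (1989),
219--250.

\bibitem{hs} P. Howard, A. Sukhtayev, Renormalized oscillation theory for singular linear
Hamiltonian systems, arXiv:2009.10681 (2020).

\bibitem{jn} R. Johnson, C. N\'u\~nez, Remarks on linear-quadratic dissipative control
systems, {\em Discrete Contin. Dyn. Syst. Ser. B\/} {\bf 20} (2015), 889--914.

\bibitem{jno} R. Johnson, C. N\'u\~nez, R. Obaya, Dynamical methods for linear Hamiltonian
systems with applications to control processes, {\em J. Dynam. Differential Equations\/}
{\bf 25} (2013), 679--713.

\bibitem{book} R. Johnson, R. Obaya, S. Novo, C. N\'u\~nez, R. Fabbri, {\em Nonautonomous
Linear Hamiltonian Systems: Oscillation, Spectral Theory and Control}, Developments in
Mathematics {\bf 36}, Springer, 2016.

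\bibitem{no} C. N\'u\~nez, R. Obaya, Non-Atkinson perturbations of nonautonomous linear
Hamiltonian systems: exponential dichotomy and nonoscillation, {\em J. Dynam.
Differential Equations\/} {\bf 31} (2019), 1397--1426. The numbering quoted here is that
of arXiv:1809.10643.

\bibitem{yak} V.A. Yakubovich, A linear-quadratic optimization problem and the frequency
theorem for periodic systems. I, {\em Siberian Math. J.\/} {\bf 27} (1986), 614--630.
\end{thebibliography}
\end{document}
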